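\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Lower bounds for Lipschitz superpositions]{Lower bounds for Lipschitz superpositions and the exact evaluation of $n$-body forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a method to bound from below the number of arbitrary Lipschitz functions of two variables needed to write a given analytic map as a superposition. The gravitational forces among $n$ bodies require $\Omega(n^2/\log n)$ such functions, and the elementary symmetric polynomials require $\Omega(n\log n/\log\log n)$, even on a set of positive measure. The regularity assumption is sharp: on such sets, $O(n)$ H\"older functions of any fixed exponent below one suffice.
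\end{abstract}
\maketitle

\section{Introduction}

Hilbert's thirteenth problem asks which functions of several variables are superpositions of functions of two variables. By the work of Arnold and Kolmogorov, continuous building blocks produce every continuous function on a cube, while counting arguments of Hilbert and Vitushkin show that regular blocks have limitations. See \cite{vitushkin} for the history. For the maps that are computed in practice a superposition obviously exists, and the question is how large it has to be.

When the blocks are the arithmetic operations, Strassen's degree bound \cite{strassen} and its extension by Baur and Strassen \cite{bs} give explicit polynomials in $n$ variables that need $\Omega(n\log n)$ blocks. These proofs rest on B\'ezout's theorem, which says nothing about other blocks. Already for exponentials and logarithms, its replacement by Khovanskii's bound \cite{khovanskii} turns the logarithm of the number of solutions into the square root of that logarithm, as in \cite{gv}, and the result is no longer superlinear. The quadratic exponent responsible for this loss is still present in the recent fewnomial bound \cite{wang}. Networks of arbitrary smooth functions were studied by Abelson \cite{abelson} and by Mount and Reiter \cite{mr}, through ranks of Hessian matrices. Such a rank never exceeds the number of variables.

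In this paper we prove superlinear lower bounds for classical maps, with no condition on the blocks other than Lipschitz continuity and no restriction on the depth. We also show that these bounds fail for H\"older blocks.

\subsection{Basics on superpositions and their size}

A \emph{superposition of size $k$} with input $x\in\R^p$ is a sequence of functions
\begin{equation}\label{eq:sup}
w_j=\varphi_j(\ell_{j1},\ell_{j2}),\qquad j=1,\dots,k,
\end{equation}
together with an output $G(x)\in\R^q$. Here $\ell_{j1},\ell_{j2}$ are affine functions of $(x,w_1,\dots,w_{j-1})$, and $G$ is an affine function of $(x,w_1,\dots,w_k)$. The functions $\varphi_j:\R^2\to\R$ are the \emph{nodes}. Affine operations with real coefficients are not counted. Thus the definition includes feedforward neural networks of any architecture, in which every neuron may have its own activation function.

\begin{defi}
Let $U\subset\R^p$ be open and connected, and let $F:U\to\R^q$ be analytic. We denote by $L(F)$ the least size of a superposition with locally Lipschitz nodes whose output agrees with $F$ on a set of positive Lebesgue measure.
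\end{defi}

\begin{remark}\label{rem:programs}
The number $L(F)$ also bounds running times. Consider a program that computes $F$ using locally Lipschitz operations defined on open subsets of $\R$ or $\R^2$. Allow it to branch in countably many ways at each step, which covers comparisons and the floor function. Then it performs at least $L(F)$ operations on \emph{almost every} input.

Indeed, fix a path with fewer operations, and fix a closed box with rational corners in the domain of each of them. Replace each operation by a Lipschitz extension of its restriction to the box \cite{mcshane}. The resulting superposition agrees with $F$ at all inputs that follow this path with arguments in these boxes. These inputs therefore form a null set, and there are only countably many choices of path and boxes.
\end{remark}

\subsection{Our results for the gravitational $n$-body problem}

We illustrate the method with a familiar computation. Let $d\ge2$ and $\sigma\in\R$. On the connected open set of $n$-tuples of distinct points of $\R^d$, consider the map $\Phi_{n,d,\sigma}=(\Phi_1,\dots,\Phi_n)$ given by
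\begin{equation}\label{eq:force}
\Phi_i(x_1,\dots,x_n)=\sum_{l\ne i}\frac{x_i-x_l}{|x_i-x_l|^{\sigma}}.
\end{equation}
Up to sign, $\Phi_{n,3,3}$ lists the Newtonian forces acting on $n$ unit masses. Direct summation takes $O(n^2)$ operations. The fast multipole method \cite{gr} approximates such sums much faster. No choice of Lipschitz special functions gives a comparable gain for exact evaluation.

\begin{thm}\label{th:newton}
For every $n\ge2$,
\[
L(\Phi_{n,3,3})\ \ge\ \frac{n(n-1)}{8\log_2 n}.
\]
On the other hand, for every fixed $\alpha\in(0,1)$ there is a superposition of size $O(n)$ with $\alpha$-H\"older nodes that agrees with $\Phi_{n,3,3}$ on a set of positive measure.
\end{thm}

The closest earlier result is due to Shamos and Yuval \cite{sy}. They showed that computing the mean distance between $n$ points of the plane by arithmetic operations and square roots takes quadratically many square roots. Pippenger \cite{pippenger} treated root extractions of all degrees. These arguments use the monodromy of the permitted operations. In Theorem~\ref{th:newton} the nodes need not have any analytic continuation, and they may depend on $n$.

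\subsection{The contents of the paper}

Our strategy is to compare two estimates for the dimension of the space spanned by products of minors of the Jacobian matrix. The idea of bounding the size of a circuit through the span of products of matrix entries is due to Shoup and Smolensky \cite{ss}; see \cite{raz,narayanan} for later developments. For Vandermonde matrices their bound deteriorates with the depth, and it is only linear when the depth is a power of $n$. Minors allow us to avoid any dependence on the depth.

In Section~\ref{sec:jac} we prove the general inequality, Theorem~\ref{th:main}, and deduce the lower bound in Theorem~\ref{th:newton}. In Section~\ref{sec:scalar} we adapt it to a single function. Section~\ref{sec:sym} deals with polynomials, for which we know of no earlier published superlinear bound in this model when the degree is polynomial in the number of variables. Section~\ref{sec:pairs} treats all the exponents $\sigma$ in \eqref{eq:force}. In Section~\ref{sec:holder} we construct the H\"older superpositions.

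For irrational $\sigma$ we obtain the exact order of growth. For the Newtonian forces a factor $\log n$ remains between the lower and upper bounds, and for the symmetric polynomials a factor $\log\log n$ remains. We do not know whether these factors can be removed.

\section{Jacobian matrices of superpositions}\label{sec:jac}

Throughout this section we fix a superposition \eqref{eq:sup} with locally Lipschitz nodes. With $w=(w_1,\dots,w_k)^T$, write
\[
\ell_{j\nu}=a_{j\nu}\,x+b_{j\nu}\,w+\text{const},\qquad G=Cx+Ew+\text{const},
\]
where $a_{j\nu}$ and $b_{j\nu}$ are constant row vectors, and $C$ and $E$ are constant matrices.

\subsection{Linearization}

Introduce $2k$ indeterminates $t=(t_{j\nu})$. Let $A(t)$ and $B(t)$ be the matrices whose $j$-th rows are $t_{j1}a_{j1}+t_{j2}a_{j2}$ and $t_{j1}b_{j1}+t_{j2}b_{j2}$, respectively. Since $B(t)$ is strictly lower triangular, the entries of
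\begin{equation}\label{eq:M}
M(t)=C+E\,(I-B(t))^{-1}A(t)
\end{equation}
are polynomials in $t$. We write $J_F$ for the Jacobian matrix of a map $F$.

The arguments of a node may stay in a set where the node is not differentiable, so the usual chain rule does not apply. We only need the following weak form of it; compare \cite{adm}.

\begin{lemma}\label{lem:chain}
Suppose that $G$ agrees with an analytic map $F$ on a set $Z$ of positive measure. Then for almost every $x\in Z$ there exists $t\in\R^{2k}$ with $J_F(x)=M(t)$.
\end{lemma}

\begin{proof}
The $w_j$ are locally Lipschitz functions of $x$. By the theorems of Rademacher and Lebesgue, almost every $x\in Z$ is a density point of $Z$ at which all the $w_j$ are differentiable. Fix such a point. Since $G-F$ vanishes on $Z$, we have $J_G(x)=J_F(x)$.

Let $v$ be a vector annihilated by $d\ell_{j1}(x)$ and $d\ell_{j2}(x)$, where the $\ell_{j\nu}$ are regarded as functions of $x$. Then $\ell_{j\nu}(x+hv)-\ell_{j\nu}(x)=o(h)$ for $\nu=1,2$. As $\varphi_j$ is locally Lipschitz, we get $w_j(x+hv)-w_j(x)=o(h)$, so $dw_j(x)$ annihilates $v$. Hence there are real numbers $t_{j1},t_{j2}$ with
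\[
dw_j(x)=t_{j1}\,d\ell_{j1}(x)+t_{j2}\,d\ell_{j2}(x).
\]
In matrix form this reads $J_w(x)=A(t)+B(t)J_w(x)$, which gives $J_G(x)=M(t)$.
\end{proof}

The next lemma is a form of the classical description of minors by families of disjoint paths \cite{lindstrom}.

\begin{lemma}\label{lem:minor}
For every $j$, each minor of $M(t)$ has total degree at most one in $(t_{j1},t_{j2})$.
\end{lemma}

\begin{proof}
Let $R$ and $S$ be sets of rows and columns of the same cardinality. Since $\det(I-B(t))=1$, the Schur complement formula gives
\[
\det M(t)_{R,S}=\det\begin{pmatrix} I-B(t)&-A(t)_{\bullet,S}\\ E_{R,\bullet}&C_{R,S}\end{pmatrix}.
\]
On the right, $t_{j1}$ and $t_{j2}$ occur only in the $j$-th row, and that row is an affine function of them.
\end{proof}

\subsection{Products of minors and lower bounds for the size}

\begin{defi}
Let $J$ be a matrix of analytic functions on a connected open set, and let $D\ge1$. We denote by $H(J,D)$ the dimension of the real vector space spanned by all products of $D$ minors of $J$. Minors of every size are allowed, including the empty minor $1$.
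\end{defi}

\begin{remark}\label{rem:H}
The number $H(J,D)$ does not increase when we pass to a submatrix or fix some of the variables. It is invariant under transposition. By the Cauchy--Binet formula, it is invariant under multiplication by constant invertible matrices. If $J$ is square and invertible, Jacobi's formula for complementary minors shows that the minors of $J^{-1}$ are, up to sign, those of $J$ divided by $\det J$. Hence $H(J^{-1},D)=H(J,D)$.
\end{remark}

\begin{thm}\label{th:main}
Let $F$ be an analytic map on a connected open set.
\begin{enumerate}
\item For every $D\ge1$,
\[
H(J_F,D)\le\binom{D+2}{2}^{L(F)}.
\]
\item If $J_F$ has $P$ entries that are algebraically independent over $\R$, then $L(F)\ge P/2$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $k=L(F)$ is finite. Take a superposition of that size. Let $Q$ be a real polynomial in the entries of a matrix, and suppose that $Q(M(t))$ is the zero polynomial. By Lemma~\ref{lem:chain}, the analytic function $Q(J_F(x))$ vanishes on a set of positive measure, and so it vanishes identically. Thus every polynomial relation among the entries of $M(t)$ holds for $J_F$. No regularity of $t$ as a function of $x$ is needed here.

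By Lemma~\ref{lem:minor}, a product of $D$ minors of $M(t)$ has degree at most $D$ in each of the $k$ pairs $(t_{j1},t_{j2})$. Such polynomials form a space of dimension $\binom{D+2}{2}^k$, which proves (1). Any $2k+1$ polynomials in $2k$ variables are algebraically dependent, which proves (2).
\end{proof}

To apply the theorem to the forces \eqref{eq:force}, we recall a standard independence statement, together with its proof.

\begin{lemma}\label{lem:indep}
Let $\rho_1,\dots,\rho_P\in\R[x]$ be irreducible, pairwise nonproportional, and positive on a connected open set. Functions $\rho^\gamma=\prod_s\rho_s^{\gamma_s}$ whose exponents $\gamma\in\R^P$ are distinct modulo $\Z^P$ are linearly independent over $\R(x)$.
\end{lemma}

\begin{proof}
Take a nontrivial relation with the least number of terms and divide it by its first term. We obtain $1+f_2+\dots+f_N=0$ with $N\ge2$, where each $f_\nu$ is a nonzero rational function times some $\rho^\gamma$ with $\gamma\notin\Z^P$. Every partial derivative of $f_\nu$ is a rational multiple of $f_\nu$. Differentiation therefore gives a shorter relation, all of whose terms must vanish. So $f_2$ is constant, and $\rho^\gamma$ equals a rational function $r$ for some $\gamma\notin\Z^P$.

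Then $\sum_s\gamma_s\,d\rho_s/\rho_s=dr/r$, and the right side is an integer combination of forms $dg/g$ with $g$ irreducible. For pairwise nonproportional irreducible polynomials, these forms are linearly independent over $\R$. Indeed, clearing denominators in a relation would show that some $g$ divides all its own partial derivatives. Hence $\gamma\in\Z^P$, a contradiction.
\end{proof}

\begin{prop}\label{prop:force}
Let $n,d\ge2$. If $\sigma\notin2\Z$, then $L(\Phi_{n,d,\sigma})\ge n(n-1)/(8\log_2n)$. If $\sigma\notin\Q$, then $L(\Phi_{n,d,\sigma})\ge n(n-1)/4$.
\end{prop}

\begin{proof}
Put $P=\binom n2$. For $i<l$, the quadratic form $\rho_{il}=|x_i-x_l|^2$ is semidefinite of rank $d\ge2$, so it is irreducible over $\R$. These $P$ forms are pairwise nonproportional. The Jacobian matrix $J$ of $\Phi_{n,d,\sigma}$ contains the entries
\[
u_{il}=\frac{\partial\Phi_{i,1}}{\partial x_{l,2}}
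=\sigma\,\frac{(x_{i,1}-x_{l,1})(x_{i,2}-x_{l,2})}{\rho_{il}}\;\rho_{il}^{-\sigma/2},\qquad i<l,
\]
where the second subscript indicates a coordinate in $\R^d$.

If $\sigma\notin2\Z$, Lemma~\ref{lem:indep} shows that the $2^P$ squarefree monomials in the $u_{il}$ are linearly independent. Each is a product of $P$ minors of size zero or one. So $H(J,P)\ge2^P$. Since $\binom{P+2}2\le n^4$, Theorem~\ref{th:main}(1) gives the first bound.

If $\sigma\notin\Q$, the same lemma shows that all the monomials in the $u_{il}$ are linearly independent. Now Theorem~\ref{th:main}(2) gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:newton}]
The lower bound is the case $d=\sigma=3$ of Proposition~\ref{prop:force}. For the second assertion, restrict $\Phi_{n,3,3}$ to a closed cube in its domain, where it is Lipschitz, and apply Theorem~\ref{th:holder} below.
\end{proof}

\section{The scalar case}\label{sec:scalar}

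The Jacobian matrix of a single function has only one row. With one more degree of regularity, we can use its Hessian matrix instead. The reduction is the reverse differentiation argument of Baur and Strassen \cite{bs}.

\begin{defi}
For an analytic function $f$, we define $L_1(f)$ in the same way as $L(f)$, allowing only nodes of class $C^1$ whose partial derivatives are locally Lipschitz.
\end{defi}

\begin{prop}\label{prop:grad}
We have $L(\nabla f)\le5L_1(f)$.
\end{prop}

\begin{proof}
Take such a superposition, of size $k$ and with output $G$. The gradients of $G$ and $f$ coincide at the density points of the set where $G=f$, so it is enough to compute $\nabla G$.

We use $k$ nodes for the $w_j$, and $2k$ nodes for the numbers $t_{j\nu}=(\partial_\nu\varphi_j)(\ell_{j1},\ell_{j2})$. By the ordinary chain rule, $\nabla G=M(t)=C+yA(t)$, where $y=E(I-B(t))^{-1}$ is a row vector. The identity $y=E+yB(t)$ expresses $y_j$ as an affine function of the products $y_it_{i\nu}$ with $i>j$. We can therefore form all the products $y_jt_{j\nu}$, in the order $j=k,\dots,1$, with $2k$ further nodes. Finally, $C+yA(t)$ is an affine function of these products.
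\end{proof}

For example, the Newtonian potential energy $\sum_{i<l}|x_i-x_l|^{-1}$ in $\R^3$ has gradient $-\Phi_{n,3,3}$. It therefore satisfies $L_1\ge n(n-1)/(40\log_2n)$.

\section{Symmetric polynomials}\label{sec:sym}

For a polynomial map there are no radicals to separate the products, and we have to use minors of large size. For $n\ge2$ put
\[
m=\lfloor n/2\rfloor,\qquad D=\lfloor\log_2n\rfloor,\qquad
\beta(n)=m\,\frac{\log\binom{D}{\lfloor D/2\rfloor}}{\log\binom{D+2}{2}}.
\]
Since $2^D/(D+1)\le\binom{D}{\lfloor D/2\rfloor}\le2^D$, we have
\[
\beta(n)=\Big(\frac14+o(1)\Big)\frac{n\log n}{\log\log n}.
\]

\begin{lemma}\label{lem:vdm}
Let $g_1,\dots,g_n$ be linearly independent analytic functions on an open interval $\mathcal I$. Let $u_1,\dots,u_n$ be nonzero analytic functions of $z=(z_1,\dots,z_n)$ on a connected open subset of $\mathcal I^n$. Then the matrix $V=\big(u_i(z)\,g_j(z_i)\big)_{i,j}$ satisfies
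\[
H(V,D)\ge\binom{D}{\lfloor D/2\rfloor}^{m}.
\]
\end{lemma}

\begin{proof}
Assume first that all the $u_i$ equal $1$. By analyticity we may then work on all of $\mathcal I^n$. The Wronskian of the $g_j$ is nonzero at some point, which we take to be $0$. After a constant change of basis, the columns of $V$ are given by functions
\[
h_a(\zeta)=\zeta^a+O(\zeta^{a+1}),\qquad a=0,\dots,n-1.
\]

Call the lexicographically smallest exponent vector of a nonzero power series in $z$ its \emph{initial exponent}. Initial exponents add under multiplication, and series with distinct initial exponents are linearly independent.

Consider the minor with rows $i_1<\dots<i_m$ and columns $h_a,\dots,h_{a+m-1}$. The $m!$ terms of the determinant have distinct initial exponents, and the smallest one comes from the diagonal. So the initial exponent of this minor is that of
\begin{equation}\label{eq:initial}
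\prod_{s=1}^m z_{i_s}^{\,a+s-1}.
\end{equation}

Now choose subsets $T_1,\dots,T_m$ of $\{1,\dots,D\}$, each with $\lfloor D/2\rfloor$ elements. For $r=1,\dots,D$, let $\mu_r$ be the minor of the above form with $a=2^{r-1}$ and with rows
\[
i_s=\begin{cases}2s&\text{if } r\in T_s,\\ 2s-1&\text{if } r\notin T_s.\end{cases}
\]
The required columns exist, because $2^{r-1}\le m$ and $2m\le n$. By \eqref{eq:initial}, the coordinate of index $2s$ in the initial exponent of $\mu_1\cdots\mu_D$ equals
\[
\sum_{r\in T_s}2^{r-1}+(s-1)\lfloor D/2\rfloor .
\]
This number determines $T_s$. Thus the $\binom{D}{\lfloor D/2\rfloor}^m$ choices give linearly independent products.

In each of these products, row $2s$ is used $\lfloor D/2\rfloor$ times and row $2s-1$ is used $\lceil D/2\rceil$ times. Restoring the factors $u_i$ therefore multiplies all the products by the same nonzero analytic function, which preserves their independence.
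\end{proof}

We write $e_j$ for the elementary symmetric polynomial of degree $j$.

\begin{thm}\label{th:sym}
Let $n\ge2$.
\begin{enumerate}
\item The map $e=(e_1,\dots,e_n):\R^n\to\R^n$ satisfies $L(e)\ge\beta(n)$.
\item The polynomial $f=e_{n+1}(x_1,\dots,x_n,y_1,\dots,y_n)$ satisfies $L_1(f)\ge\beta(n)/5$.
\end{enumerate}
\end{thm}

\begin{proof}
By analyticity, we may compute $H(J_e,D)$ on the open set $x_1<\dots<x_n$. Let
\[
\chi(\zeta)=\prod_i(\zeta-x_i)=\zeta^n+\sum_{j=1}^n(-1)^je_j\,\zeta^{n-j}.
\]
Differentiating the identity $\chi(x_i)=0$ gives
\[
dx_i=-\frac1{\chi'(x_i)}\sum_{j=1}^n(-1)^jx_i^{n-j}\,de_j .
\]
So $J_e^{-1}$ is a matrix of the form considered in Lemma~\ref{lem:vdm}. By Remark~\ref{rem:H},
\begin{equation}\label{eq:He}
H(J_e,D)\ge\binom{D}{\lfloor D/2\rfloor}^m,
\end{equation}
and Theorem~\ref{th:main} proves (1).

For (2), we have $f=\sum_{j=1}^ne_j(x)\,e_{n+1-j}(y)$. The mixed block of its Hessian matrix is therefore
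\[
\Big(\frac{\partial^2f}{\partial x_i\,\partial y_l}\Big)_{i,l}=J_e(x)^T\,W\,J_e(y),
\]
where $W$ is the antidiagonal permutation matrix. Fix $y$ with distinct coordinates. Then $WJ_e(y)$ is a constant invertible matrix, so $H(J_{\nabla f},D)\ge H(J_e,D)$ by Remark~\ref{rem:H}. From \eqref{eq:He} and Theorem~\ref{th:main} we get $L(\nabla f)\ge\beta(n)$. Proposition~\ref{prop:grad} finishes the proof.
\end{proof}

\begin{remark}
When affine operations are free, $O(n\log n)$ multiplications suffice to compute all the elementary symmetric polynomials \cite{strassen,bcs}. So arbitrary Lipschitz nodes can save at most a factor $O(\log\log n)$ over multiplication in the computation of $e$.
\end{remark}

\section{Homogeneous pair interactions}\label{sec:pairs}

We can now describe how our bounds for \eqref{eq:force} depend on the arithmetic nature of the exponent.

\begin{thm}\label{th:pairs}
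Fix $d\ge2$ and $\sigma\in\R$, and write $L_n=L(\Phi_{n,d,\sigma})$. Then $L_n=O(n^2)$, and the following hold as $n\to\infty$.
\begin{enumerate}
\item If $\sigma\in\{0,-2,-4,\dots\}$, then $L_n=O(n)$.
\item If $\sigma\in\{2,4,6,\dots\}$, then $L_n=\Omega(n\log n/\log\log n)$.
\item If $\sigma\in\Q\setminus2\Z$, then $L_n=\Omega(n^2/\log n)$.
\item If $\sigma\notin\Q$, then $L_n=\Theta(n^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
On a closed cube in the domain, direct summation uses a bounded number of Lipschitz nodes for each pair of bodies. This gives $L_n=O(n^2)$. Items (3) and (4) then follow from Proposition~\ref{prop:force}.

In case (1), the summand in \eqref{eq:force} is a polynomial of bounded degree in $(x_i,x_l)$ that vanishes for $x_l=x_i$. So $\Phi_i$ is a polynomial of bounded degree in $x_i$ and in boundedly many moments $\sum_lx_l^{\,a}$, with $a\in\Z_{\ge0}^d$. The moments cost $O(n)$ nodes, and then each $\Phi_i$ costs $O(1)$.

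For (2), let $n\ge4$ and $n'=\lfloor n/2\rfloor$. Place all the bodies on the first coordinate axis. Fix the last $n-n'$ of them at distinct negative positions $y_1,y_2,\dots$, and let the first $n'$ have variable positions $0<z_1<\dots<z_{n'}$. Then
\[
\frac{\partial\Phi_{i,1}}{\partial x_{n'+l,1}}=\frac{\sigma-1}{(z_i-y_l)^{\sigma}},\qquad 1\le i,l\le n'.
\]
The rational functions $(\zeta-y_l)^{-\sigma}$ have distinct poles, so they are linearly independent on $(0,\infty)$. Apply Lemma~\ref{lem:vdm} with $n'$ in place of $n$. By Remark~\ref{rem:H} and Theorem~\ref{th:main}, we obtain $L_n\ge\beta(n')$.
\end{proof}

\begin{remark}
The case $d=\sigma=2$ corresponds to point vortices. In complex coordinates, $\Phi_i$ is the conjugate of $\chi''(x_i)/(2\chi'(x_i))$, where $\chi(\zeta)=\prod_l(\zeta-x_l)$. Fast multipoint evaluation \cite{bcs} then gives $L_n=O(n\log n)$. So item (2) is nearly sharp in this case, and the plane vortex problem is strictly cheaper than the Newtonian one.
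\end{remark}

\section{H\"older superpositions}\label{sec:holder}

\subsection{Existence of superpositions of linear size}

Lipschitz continuity entered our lower bounds through Lemma~\ref{lem:chain}. It cannot be replaced by H\"older continuity of any exponent below one.

\begin{thm}\label{th:holder}
For every $\alpha\in(0,1)$ there is a constant $K_\alpha$ with the following property. Let $F:[0,1]^p\to\R^q$ be Lipschitz, and let $\varepsilon>0$. There is a superposition of size at most $K_\alpha(p+q)$, with $\alpha$-H\"older nodes, that agrees with $F$ on a set of measure at least $1-\varepsilon$.
\end{thm}

We make no claim about H\"older superpositions that are valid on the whole cube.

\subsection{The proof}

We use the classical device of interleaving digits, keeping track of the moduli of continuity. Choose $0<\theta<1/2<\lambda<1$ with $\lambda\le\theta^\alpha$. This is possible because $2^{-\alpha}>1/2$.

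We identify an infinite binary string $a$ with the real number $\sum_ja_j\theta^j$. These numbers form a compact set. If the longest common prefix of two strings has length $r$, their distance is comparable to $\theta^r$, with constants depending only on $\theta$.

We say that a map from strings, or pairs of strings, to strings has \emph{rate} $\alpha$ if agreement of the inputs in the first $r$ places implies agreement of the outputs in the first $\alpha r-O(1)$ places. Such a map is $\alpha$-H\"older. Any real $\alpha$-H\"older function on a subset of $\R^2$ extends to an $\alpha$-H\"older function on $\R^2$ \cite{mcshane}, so it can serve as a node.

The outputs will be written in a redundant base, so that each digit can be chosen from finitely many digits of the input.

\begin{lemma}\label{lem:digits}
Let $f:[0,1]^p\to\R$ have sufficiently small supremum norm and Lipschitz constant, in terms of $\lambda$. Then $f(x)=\sum_{j\ge1}c_j\lambda^j$, where each sign $c_j\in\{-1,1\}$ depends only on the first $j$ binary digits of the coordinates of $x$.
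\end{lemma}

\begin{proof}
Put $\kappa=\lambda/(1-\lambda)>1$. Let $f_j$ be the value of $f$ at the truncation of $x$ to $j$ digits. Measuring distances in the maximum norm, we may assume that $|f|\le\kappa$ and $|f(x)-f_j|\le(\kappa-1)\lambda^j$. Let $c_j$ be the sign of $f_j-\sum_{i<j}c_i\lambda^i$, with the sign of zero taken to be $1$.

We claim that $R_j=f(x)-\sum_{i\le j}c_i\lambda^i$ satisfies $|R_j|\le\kappa\lambda^j$. This holds for $j=0$. If $c_jR_{j-1}\ge0$, then by induction
\[
|R_j|\le\max\{\lambda^j,\ \kappa\lambda^{j-1}-\lambda^j\}=\kappa\lambda^j.
\]
Otherwise $|R_{j-1}|\le|f(x)-f_j|\le(\kappa-1)\lambda^j$, and again $|R_j|\le\kappa\lambda^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder}]
Adding dummy inputs and outputs, we may assume that $p=q=N$ is a power of two. The dummy inputs can be fixed at the end by Fubini's theorem. After rescaling, Lemma~\ref{lem:digits} applies to every component of $F$. We build the superposition in five steps.

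\emph{Reading the inputs.} For $\eta>0$, let
\[
X=\{\xi\in[0,1]:\ \operatorname{dist}(\xi,2^{-j}\Z)\ge\eta\,2^{-j}j^{-2}\ \text{ for all } j\ge1\}.
\]
Its measure is at least $1-4\eta$, so $X^N$ has measure at least $1-\varepsilon$ when $\eta$ is small. Suppose that the binary expansions of two points of $X$ first differ in place $r+1$. The points are then separated by an element of $2^{-r-1}\Z$, and their distance is at least $\eta\,2^{-r}(r+1)^{-2}$. Since $\theta<1/2$, the map sending a point of $X$ to its string of digits is Lipschitz, hence $\alpha$-H\"older. We apply it to each input, using $N$ nodes.

\emph{Merging.} Interleaving two strings has rate $\alpha$. A binary tree of $N-1$ such nodes produces a single string. Its $j$-th block of $N$ places contains the $j$-th digits of all the inputs, in a fixed order.

\emph{Evaluating.} One node replaces this string by the string whose $j$-th block encodes, in the same order, the signs $c_j$ of the $N$ components of $F$. By Lemma~\ref{lem:digits}, the first $j$ blocks of the output depend only on the first $j$ blocks of the input. So this map has rate $\alpha$.

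\emph{Splitting.} We undo the interleaving by $2(N-1)$ extractions of the even or the odd places of a string. Each extraction is a composition of maps of rate $\alpha$. To see this, fix an integer $b$ with $b/(b+1)\ge\alpha$ and cut the string into blocks of length $2b$. Delete the $b$ unwanted places of each block in $b$ successive rounds. A round turns blocks of length $u+1$ into blocks of length $u$, with $u\ge b$, so it has rate $\alpha$. This step uses $2b(N-1)$ nodes.

\emph{Writing the outputs.} If two strings of signs agree in their first $r$ places, the corresponding sums $\sum_jc_j\lambda^j$ differ by $O(\lambda^r)=O(\theta^{\alpha r})$. So $N$ further $\alpha$-H\"older nodes give the components of $F$.

The resulting superposition agrees with $F$ on $X^N$, and its size is at most $(2b+3)N$.
\end{proof}

\end{document}
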